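\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\re}{\mathrm{Re}\,}

\begin{document}

\title{Gap Nodal Surface and Fermi Surface:\\
their exact overlap in projected superconductors}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Without double occupancy, the pair amplitude $F_k$ of a superconductor sums to zero over the Brillouin zone and so has a gap nodal surface. This surface has been conjectured to lie on the Fermi surface, entirely or in patches. We prove that both kinds of overlap are realized exactly, at any doping, by fully Gutzwiller-projected BCS states. When the BCS gap is proportional to the band energy, an identity valid in every dimension, $zF_k=\pm(n_k+n/2)$, pins the sign change to the Fermi surface. For any bounded real pair function $g_k$, the amplitude has the sign of $g_k$ minus a continuous threshold, and this gives the partial overlap. In both cases $F_k$ is asymptotically the only macroscopic eigenvector of the pair density matrix.
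\end{abstract}

\maketitle

Where the pair wave function changes sign is one of the basic questions about a strongly correlated superconductor. We answer it for a large class of resonating valence bond (RVB) states \cite{pwa}, treating the Gutzwiller projection exactly. If the underlying BCS gap passes linearly through zero on the whole Fermi surface (FS), the projected pair amplitude is positive at every momentum inside the FS and negative at every momentum outside. If a small gap is opened on part of the FS, the sign change stays exactly on the remaining patches.

In the Hilbert space of the $t$-$J$ model the on-site pair amplitude vanishes. For $F_k=\langle c^\dagger_{k\up}c^\dagger_{-k\dn}\rangle$ this is the global constraint
\begin{equation}
\sum_k F_k=0, \label{global}
\end{equation}
and the surface on which $F_k$ changes sign is the gap nodal surface (GNS). Baskaran, Kanhere, Arjunwadkar and Basu \cite{bkab} proposed that the GNS overlaps the FS on finite patches. This generalizes a conjecture, which they attribute to Anderson, that the GNS follows the whole FS as the Mott insulator is doped. Their evidence was a qualitative argument about charge fluctuations, together with the leading eigenvector of the pair density matrix on clusters of up to 16 sites. Gaps that are odd across the FS have also been studied in mean field theory \cite{mila}.

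The difficulty is to reconcile this with Eq.~(\ref{global}). Take the band energy $\xi_k$ and the gap $\Delta_k=-a\xi_k$. The BCS amplitude $\Delta_k/2E_k$, with $E_k=(\xi_k^2+\Delta_k^2)^{1/2}$, has constant modulus, so it violates Eq.~(\ref{global}) unless the FS encloses half the zone. At half filling, SU(2) gauge symmetry makes the projected state a projected Fermi sea \cite{su2}, which does not superconduct. At finite doping the projection changes $F_k$ at order one, and it could move the GNS or create new sheets. Projected states have been studied by the Gutzwiller approximation, by Monte Carlo sampling and by truncated diagram expansions \cite{vmc,bieri,degwf}. The known exact relations \cite{sumrule,yunoki} concern spectral weights and do not fix the sign of $F_k$. We know of no earlier proof of the overlap in a doped superconducting state without double occupancy.

In this letter we first write the projected state in terms of determinants and prove the complete overlap. We then describe the nodes for a general pair function and deduce the partial overlap. Finally we show that $F_k$ agrees with the gap function as Ref.~\cite{bkab} defines it, through the density matrix. The results concern wave functions. We do not claim that these are ground states of the $t$-$J$ model.

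Consider a periodic hypercubic lattice with $N$ sites, in any dimension. A bar denotes an average over the $N$ momenta. Let $P=\prod_x(1-n_{x\up}n_{x\dn})$ and $p_k^\dagger=c^\dagger_{k\up}c^\dagger_{-k\dn}$. For a real even function $g_k$ and a fugacity $z>0$, put
\begin{equation}
|\Psi\rangle=P\prod_k(1+zg_kp_k^\dagger)|0\rangle=\sum_M z^M|\psi_M\rangle . \label{state}
\end{equation}
Here $\psi_M$ has $2M$ electrons. A BCS ground state has $g_k=\Delta_k/(\xi_k+E_k)$, and $z$ adjusts the density after projection \cite{ong}. Write $Z_M=\|\psi_M\|^2$ and $Z=\sum_Mz^{2M}Z_M$. In the normalized state let $n$ be the density, $n_k=\langle c_{k\up}^\dagger c_{k\up}\rangle$, and
\begin{equation}
h_k=\langle c_{k\up}Pc^\dagger_{k\up}\rangle=1-n/2-n_k . \label{h}
\end{equation}
The last equality is the usual sum rule \cite{sumrule}. It holds because the projected operators $c_{x\up}(1-n_{x\dn})$ have anticommutators $\delta_{xy}(1-n_{x\dn})$ with their adjoints.

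Regard $g$ as the Hermitian matrix $\sum_kg_ke_ke_k^\dagger$, where the $e_k$ are normalized plane waves. The amplitude for up spins on a set $I$ and down spins on a disjoint set $J$ of the same size is $\pm z^{|I|}\det g_{IJ}$. The diagonal of $g$ never enters, so adding a constant to $g_k$ leaves $\Psi$ unchanged. For $\Delta_k=-a\xi_k$ with $a>0$, the function $g_k$ takes only the values
\begin{equation}
g_+=\frac{1+\sqrt{1+a^2}}{a},\qquad g_-=-\frac1{g_+}, \label{gpm}
\end{equation}
inside and outside the FS respectively. After a shift of $g$ and a rescaling of $z$, the state conjectured by Anderson is therefore Eq.~(\ref{state}) with $g$ the indicator function of the Fermi sea.

Let $X$ be a $2N\times2N$ matrix with indices $(x,\sigma)$, $\sigma=1,2$. Let $\cT(X)$ be the sum of its principal minors that contain exactly one index from each site. Then $\cZ(B)=\cT(\frac12+B)$ is the sum of the principal minors of $B$ with at most one index from each site. With $K=B(1+B)^{-1}$, the standard identity $\sum_{U\supset U_0}\det B_U=\det(1+B)\det K_{U_0}$ and inclusion--exclusion give
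\begin{equation}
\cZ(B)=\det(1+B)\sum_Y(-1)^{|Y|}\det K_{Y\times\{1,2\}}, \label{ie}
\end{equation}
where $Y$ runs over sets of sites. In particular, $\cZ$ is invariant under a common rotation of the index $\sigma$ on all sites.

For translation invariant matrices $\gamma,\gamma'$ with eigenvalues $\gamma_k,\gamma'_k$, the choice
\begin{equation}
B=i\begin{pmatrix}0&\gamma\\ \gamma'&0\end{pmatrix}
\quad\text{gives}\quad
\cZ=\sum_{I\cap J=\emptyset}\det\gamma_{IJ}\det\gamma'_{JI}, \label{braket}
\end{equation}
with $|I|=|J|$. At $\gamma=\gamma'=zg$ we have $\cZ=Z$ and $\partial\ln\cZ/\partial\gamma_k=F_k$. Now add $te_ke_k^\dagger$ to the upper left block. Only the minors with $|I|=|J|+1$ change, and they become $t|\det(e_k|_I,\gamma_{IJ})|^2$. These are $t$ times the squared amplitudes of $Pc^\dagger_{k\up}\Psi$, so the derivative of $\ln\cZ$ with respect to $t$ is $h_k$. Exchanging $\sigma=1,2$ gives the same two derivatives for the other two blocks.

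Rotate $B=izg\otimes\sigma^x$ into $izg\otimes\sigma^z$, and write $\cZ(\alpha,\beta)$ for the value of $\cZ$ at $B=\mathrm{diag}(\alpha,\beta)$. A change of $\alpha_k$ corresponds to adding a multiple of $e_ke_k^\dagger\otimes(1+\sigma^x)/2$ before the rotation. Hence
\begin{equation}
G_k\equiv h_k-iF_k=\frac{\partial\ln\cZ(\alpha,\beta)}{\partial\alpha_k}\bigg|_{\alpha=-\beta=izg}. \label{G}
\end{equation}

We need one fact from the theory of stable polynomials \cite{stable}, and include its proof. Petrica \cite{petrica} has recently proved a related Lee--Yang theorem for a weight on both empty and doubly occupied sites. A related loop representation of undoped states is due to Ivanov \cite{ivanov}.

\emph{Lemma.} If $\re X\equiv(X+X^\dagger)/2\ge\eta>0$, then $\cT(X)\ne0$. The matrix $\cG$ defined by $d\ln\cT=\mathrm{tr}(\cG\,dX)$ satisfies $\re e^\dagger\cG e\ge0$ for every vector $e$, and $\|\cG\|\le2/\eta$.

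\emph{Proof.} Let $\cT_Y$ be the sum of the principal minors with one index from each site in $Y$ and both indices from every other site. We show by induction on $|Y|$, for all numbers of sites, that $\cT_Y(X)\neq0$ whenever $\re X>0$. This is clear for $\cT_\emptyset=\det$. For $x\notin Y$, add $t$ to both diagonal entries at $x$. Then $\cT_Y$ becomes a quadratic in $t$ with no root in $\re t\ge0$. Its leading coefficient is $\cT_Y$ with the site $x$ deleted, which is nonzero. The sum of the two roots is nonzero, and hence so is the linear coefficient, which is $\cT_{Y\cup\{x\}}(X)$.

For a unit vector $e$, the function $\cT(X+tee^\dagger)=\cT(X)(1+te^\dagger\cG e)$ has no zero in $\re t>-\eta$. Thus $\re e^\dagger\cG e\ge0$ and $|e^\dagger\cG e|\le1/\eta$. The norm of a matrix is at most twice its numerical radius. $\square$

With $w=1/z$ we have $Z=z^N\cT(w/2+ig\otimes\sigma^z)$. This has no zeros for $\re w>0$, and it is even in $z$. Therefore
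\begin{equation}
Z=\prod_j(1+z^2\omega_j^2),\qquad \omega_j\ \text{real}. \label{LY}
\end{equation}
It follows that $z_M=(Z_{M-1}/Z_M)^{1/2}$ is nondecreasing in $M$, and that the number of pairs in $\Psi$ is distributed as a sum of at most $N/2$ independent Bernoulli variables. At fixed electron number the pair amplitude is
\[
f_k=\langle\psi_M|p_k^\dagger|\psi_{M-1}\rangle/\sqrt{Z_MZ_{M-1}} .
\]

We can now prove the complete overlap.

\emph{Theorem 1.} Let $g$ be the indicator function of any set $S=-S$ of $sN$ momenta, with $0<s<1$. Put $\epsilon_k=1$ on $S$ and $\epsilon_k=-1$ elsewhere. For every $N$, $z$ and $k$,
\begin{equation}
zF_k=\epsilon_k\,(n_k+n/2). \label{main}
\end{equation}
In the state $\psi_M$, with $n=2M/N$, the same identity holds for $z_Mf_k$. Let $s_0=\min(s,1-s)$. Every density $0<n<2s_0$ is reached with $z$, respectively $z_M$, at most
\begin{equation}
z_0=\exp[3s_0/(2s_0-n)] . \label{z0}
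\end{equation}
Hence $\epsilon_kF_k$ and $\epsilon_kf_k$ are at least $n/2z_0$, uniformly in $k$ and $N$.

\emph{Proof.} Here $g$ is a projector $\Pi$. For $B=\mathrm{diag}(\alpha,\beta)$, the first block of $K$ in Eq.~(\ref{ie}) has eigenvalues $\alpha_k/(1+\alpha_k)$. At $\alpha=-\beta=iz\Pi$ the two blocks of $K$ are $\kappa\Pi$ and $\kappa^*\Pi$, with $\kappa=iz/(1+iz)$. If the $k$th eigenvalue of the first block is changed by $\kappa t$, the sum in Eq.~(\ref{ie}) becomes
\begin{equation}
\sum_Y(-|\kappa|^2)^{|Y|}\det(\Pi+te_ke_k^\dagger)_Y\,\det\Pi_Y . \label{real}
\end{equation}
This is real for real $t$, so its logarithmic derivative $r_k$ at $t=0$ is real. Equation (\ref{G}) now gives
\[
G_k=\frac1{1+\alpha_k}+\frac{r_k}{\kappa(1+\alpha_k)^2}.
\]
For $k\in S$ this reads $(1+iz)G_k=1-ir_k/z$, whose real part is $h_k+zF_k=1$. For $k\notin S$ it reads $G_k=1+r_k-ir_k/z$, so that $zF_k=h_k-1$. Together with Eq.~(\ref{h}), these prove Eq.~(\ref{main}). Multiplying by $Z$ and comparing coefficients of $z^{2M}$ gives the identity at fixed $M$.

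For the bound on the fugacity we may assume $s\le1/2$, since $g\to1-g$ only changes the signs of the $\psi_M$. Put $m=sN$. We use Gurvits's theorem \cite{gurvits}: if $\Lambda_1,\dots,\Lambda_N$ are positive semidefinite $N\times N$ matrices of unit trace whose sum is the identity, then the coefficient of $t_1\cdots t_N$ in $\det\sum_xt_x\Lambda_x$ is at least $N!/N^N$.

Let $\Phi$ be the $N\times m$ matrix with columns $e_k$, $k\in S$. Let $C_x=\Phi_x^\dagger\Phi_x$, where $\Phi_x$ is its row at $x$. Then $\sum_xC_x=1$ and $\mathrm{tr}\,C_x=s$. Padding as in Ref.~\cite{fg}, take $\Lambda_x=C_x\oplus C_x\oplus N^{-1}1_{N-2m}$. For $|I|=|J|=m$ we have $|\det\Pi_{IJ}|^2=|\det\Phi_I|^2|\det\Phi_J|^2$. By the Cauchy--Binet formula, the coefficient in Gurvits's theorem is then $Z_m(N-2m)!/N^{N-2m}$. Hence
\[
Z_m\ge\prod_{j=0}^{2m-1}(1-j/N)\ge e^{-2m}.
\]
The unprojected norm gives $Z(z{=}1)\le2^m$, so $Z_m/Z(1)\ge e^{-3m}$.

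The function $\ln Z$ is convex in $\ln z$, with slope $Nn$. Thus $Nn\ln z\ge\ln[Z(z)/Z(1)]\ge2m\ln z-3m$, that is,
\begin{equation}
n(z)\ge2s_0-3s_0/\ln z\qquad(z>1). \label{nz}
\end{equation}
As $n(z)$ is continuous and $n(0)=0$, this gives $z\le z_0$. Since $z_M$ is nondecreasing, we also have $z_M^{-2(m-M+1)}\ge Z_m/Z_{M-1}\ge e^{-3m}$, which gives $z_M\le z_0$. $\square$

The projection thus satisfies Eq.~(\ref{global}) entirely by reweighting the two sides of the FS. It creates no other node. Every density $n<1$ is covered, and the volume fraction $s$ may be taken as close as one likes to the Luttinger value $n/2$.

At $t=0$, Eq.~(\ref{real}) also gives an exact duality with the \emph{partially} projected normal state:
\begin{equation}
Z=q^{-sN}\langle\mathrm{FS}|q^{D}|\mathrm{FS}\rangle,\qquad q=1/(1+z^2).
\end{equation}
Here $|\mathrm{FS}\rangle$ fills $S$ with both spins and $D$ counts doubly occupied sites. For an infinite chain with $S$ an interval and $s\le1/2$, Metzner and Vollhardt \cite{mv} found that with the weight $q^D$ the density of such sites is $-q\{\ln[1-2s(1-q)]+2s(1-q)\}/2(1-q)^2$. In that case the equation of state of the superconductor is therefore
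\[
n=2s+z^{-2}\ln\!\left[1-\frac{2sz^2}{1+z^2}\right].
\]

A partial overlap requires pair functions that take more than two values. The next theorem shows that the whole effect of the projection on $F_k$ and $n_k$ is contained in a continuous self-energy.

\emph{Theorem 2.} Let $g$ take values in an interval of length $W$, and let $V=\overline{g^2}-\bar g^2$.

(a) There are positive measures $\nu_k$ on $[-W,W]$, independent of $z$ and of total mass $V$, such that
\begin{gather}
\frac1{h_k-iF_k}=\rho_k+iz(g_k-\tau_k), \label{dyson}\\
\rho_k=1+\!\int\!\frac{z^2\,d\nu_k(\omega)}{1+z^2\omega^2},\quad
\tau_k=\bar g+\!\int\!\frac{z^2\omega\,d\nu_k(\omega)}{1+z^2\omega^2}. \label{rt}
\end{gather}
In particular $F_k=z(g_k-\tau_k)|G_k|^2$ has the sign of $g_k-\tau_k$, and $|\tau_k-\bar g|\le zV/2$.

(b) For pair functions $g,g'$ with a common bound, the differences between their $\rho_k$ and between their $\tau_k$ tend to zero with $\overline{|g-g'|}$. This is uniform in $k$, in $N$ and in bounded $z$.

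(c) If $g$ is sampled from a bounded Riemann integrable function, then $\rho_k$ and $\tau_k$ converge uniformly as $N\to\infty$ to continuous functions on the Brillouin zone.

\emph{Proof.} Shift $g$ so that $|g_k|\le W/2$. By Eq.~(\ref{G}), $zG_k$ is a diagonal element of $\cG$ at $X=w/2+ig\otimes\sigma^z$. It is a rational function of $w$ that behaves as $1/w$ at infinity. By the Lemma, applied to $X$ and to $-X$, its real part has the sign of $\re w$. It has no pole with $|w|>W$, because $|w|X/w$ then has positive real part. Hence
\[
zG_k=\int\frac{d\mu_k(\omega)}{w+i\omega}
\]
for a finitely supported probability measure $\mu_k$ on $[-W,W]$.

The state $\psi_1$ has amplitudes $g_k-\bar g$. To lowest order in $z$ we therefore have $F_k=z(g_k-\bar g)$ and $1-h_k=z^2[(g_k-\bar g)^2+V]$. So $\mu_k$ has mean $g_k-\bar g$ and variance $V$. The first step of the Jacobi continued fraction of $\mu_k$ is
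\[
\frac1{zG_k}=w+i(g_k-\bar g)+\int\frac{d\nu_k(\omega)}{w+i\omega}.
\]
Here $\nu_k$ is positive, its mass is the variance of $\mu_k$, and its atoms lie between those of $\mu_k$. This proves (a).

For (b) we identify the moments of $\nu_k$ by a graph expansion of the kind used in Ref.~\cite{mv}. Only finitely many orders are needed at a time, so convergence of the expansion plays no role. By Wick's theorem, $\cZ(\alpha,\beta)$ is the Gaussian Grassmann average, with propagators $\alpha$ and $\beta$, of
\[
\prod_x(1+\bar\zeta_x\zeta_x+\bar\zeta'_x\zeta'_x)
=e^{\sum_x(\bar\zeta_x\zeta_x+\bar\zeta'_x\zeta'_x-\bar\zeta_x\zeta_x\bar\zeta'_x\zeta'_x)} .
\]
As a power series in $z$, $G_k$ is thus the sum of connected amputated two-point graphs. The vertices have two or four legs, and each line carries a factor $\pm izg$.

Since all degrees are even, a line whose removal disconnects a graph must separate the two external legs. Such a line carries the factor $\alpha_k$. Summing over these lines gives Dyson's equation $1/G_k=\alpha_k+1/\Gamma_k$, where $\Gamma_k$ is one plus the sum of graphs in which every line lies on a cycle. Comparing with (a), each moment of $\nu_k$ is a polynomial, independent of $N$, in finitely many of the latter graphs.

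A graph with $j$ lines is an average over loop momenta of a product of $j$ values of $g$. If a line lies on a cycle, its momentum can be chosen as an independent loop variable. Suppose $|g|,|g'|\le C$, and replace $g$ by $g'$ on one line at a time. The graph changes by at most $jC^{j-1}\overline{|g-g'|}$, for every $k$ and $N$. So each moment of $\nu_k$ has the continuity asserted in (b). These measures have bounded mass and support, and the integrands in Eq.~(\ref{rt}) can be approximated by polynomials in $\omega$, uniformly for bounded $z$. This proves (b).

If $g$ is continuous, each graph is a Riemann sum that converges uniformly in $k$ to a continuous function. The same polynomial approximation then gives (c). A bounded Riemann integrable $g$ can be approximated by continuous even $g'$ with the same bound and with $\lim_N\overline{|g-g'|}$ arbitrarily small, so (b) gives (c) in general. $\square$

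In the thermodynamic limit, $G_k$ is therefore discontinuous exactly where $g_k$ is. For the state of Theorem 1, inserting Eq.~(\ref{dyson}) into Eq.~(\ref{main}) gives $\rho_k(\rho_k-1)=z^2\tau_k(1-\tau_k)$, both inside and outside $S$. Since $W=1$ and $V=s(1-s)$, Eq.~(\ref{rt}) then implies
\begin{equation}
\tau_k(1-\tau_k)\ge\frac{s(1-s)}{1+z^2}\qquad\text{for all }k. \label{margin}
\end{equation}
Equation (\ref{dyson}) also shows that $n_k$ jumps at a point of the FS unless $\tau_k=1/2$ there. Now $\tau_k$ is analytic in $z>0$ and tends to $s$ as $z\to0$. So for $s\ne1/2$ the jump at any given point is nonzero, except at isolated values of $z$. The boundary of $S$ is thus a Fermi surface of the projected state itself.

We turn to the form of the gap proposed in Ref.~\cite{bkab}. Let $\xi_k$ be continuous and even. Assume that the FS, $\xi_k=0$, has measure zero and is the common boundary of $S=\{\xi_k<0\}$ and $\{\xi_k>0\}$. Let $\chi_k\ge0$ be continuous and even, and zero in a neighborhood of some chosen patches of the FS. Take
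\begin{equation}
\Delta_k=-a\xi_k+\Delta_0\chi_k,\qquad a,\Delta_0>0 . \label{gap}
\end{equation}
This gap vanishes linearly on the patches and is nonzero on the part of the FS where $\chi_k>0$.

\emph{Theorem 3.} Fix a density $0<n<2s_0$ and a slope $a$. For all sufficiently small $\Delta_0$ there is a fugacity at which the projected state with gap (\ref{gap}) has density $n$ in the thermodynamic limit, and the following hold.

(a) There is $c>0$ such that $\epsilon_kF_k\ge c$ at every $k$ off the FS with $\chi_k=0$. The GNS therefore coincides with the FS on the patches.

(b) If $a$ is large enough, depending only on $n$ and $s$, then $F_k$ is continuous and positive at every point of the FS with $\chi_k>0$, and positive throughout $S$. The GNS thus leaves the FS there, toward the outside. If $a$ is small enough, the same holds with the signs reversed and the two sides exchanged.

When $z(g_+-g_-)\le2$, the signs in (a) hold for every $\Delta_0$.

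\emph{Proof.} We have $g_k=\tan(\vartheta_k/2)$, where $\vartheta_k$ is the polar angle of $(\xi_k,\Delta_k)$. This vector lies in the half plane $\Delta+a\xi\ge0$, so $g_-\le g_k\le g_+$. Where $\xi_k=\Delta_k=0$ we set $g_k=g_-$. Replace $g$ by $\hat g=(g-g_-)/(g_+-g_-)$ and $z$ by $\hat z=z(g_+-g_-)$, which leaves the state unchanged. The function $\hat g$ takes values in $[0,1]$ and is continuous off the FS. It equals the indicator of $S$ where $\chi_k=0$, and it tends to that indicator in $L^1$ as $\Delta_0\to0$.

Put $z_1=2z_0$ and $c_0=s(1-s)/[2(1+z_1^2)]$. At $\Delta_0=0$, the density at $\hat z=z_1$ exceeds $n$ by Eq.~(\ref{nz}). Also $2c_0\le\tau_k\le1-2c_0$ for all $\hat z\le z_1$, by Eq.~(\ref{margin}). The density is the zone average of $1-h_k$, and $|G_k|\le1$. So Theorem 2 shows that for small $\Delta_0$ the density at $z_1$ still exceeds $n$, and that
\[
c_0\le\tau_k\le1-c_0\qquad\text{for all }k\text{ and all }\hat z\le z_1 .
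\]
By continuity, some $\hat z\le z_1$ gives the density $n$. Part (a) now follows from $F_k=\hat z(\hat g_k-\tau_k)|G_k|^2$ and $|G_k|^{-1}\le1+\hat z+\hat z^2$.

At points of the FS with $\chi_k>0$, $g$ is continuous and equal to one. It is at least one in $S$ and at most one outside. The value $g=1$ corresponds to $\hat g=(1-g_-)/(g_+-g_-)$. By Eq.~(\ref{gpm}), this exceeds $1-c_0$ for large $a$ and is below $c_0$ for small $a$. This proves (b).

Finally, let $\theta\in(0,1)$ be the mean of $\hat g$. Its variance is at most $\theta(1-\theta)$. For $\hat z\le2$, Theorem 2(a) gives $\theta^2\le\tau_k\le1-(1-\theta)^2$, whatever the value of $\Delta_0$. $\square$

It remains to show that these states have off-diagonal long-range order \cite{yang}, and to identify their condensate. As in Ref.~\cite{bkab}, and in recent numerical work \cite{khw}, the gap function is taken to be the leading eigenvector $\phi_k$ of the pair density matrix. At zero total momentum this matrix is
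\[
A_{kk'}=\langle b_k^\dagger b_{k'}\rangle,\qquad b_k=(p_k+p_{-k})/\sqrt2 ,
\]
with eigenvalues $\lambda_1\ge\lambda_2\ge\cdots$.

\emph{Theorem 4.} In every state $\Psi$ of the form (\ref{state}),
\begin{equation}
A_{kk'}=2F_kF_{k'}+R_{kk'},\qquad 0\le R\le42 .
\end{equation}
In every nonzero $\psi_M$ with $M\ge1$, the same holds with $f$ in place of $F$ and $0\le R\le C\sqrt N$, where $C$ is an absolute constant. Thus $\lambda_2\le\|R\|$. In the states of Theorems 1 and 3, $\lambda_1$ is of order $N$. Suitably normalized, $\phi_k$ differs from $F_k$ by $O(N^{-1/2})$, and in $\psi_M$ of Theorem 1 it differs from $f_k$ by $O(N^{-1/4})$, uniformly in $k$.

\emph{Proof.} By Eq.~(\ref{braket}), the Hermitian matrix $H_{kk'}=\langle p_{k'}Pp_k^\dagger\rangle-F_kF_{k'}$ equals $\partial^2\ln\cZ/\partial\gamma_k\partial\gamma'_{k'}$. Take $\gamma=zg$ and $\gamma'=zg+tu$, where $|u_{k'}|=1$ for all $k'$ and $t$ is complex with $|t|\le1/2$. Then $\re(\frac12+B)\ge1/4$, so the Lemma gives $|\partial\ln\cZ/\partial\gamma_k|\le8$. Cauchy's estimate in $t$, with a suitable choice of the phases $u_{k'}$, gives $\sum_{k'}|H_{kk'}|\le16$. Hence $\|H\|\le16$.

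Now let $Q^\dagger=\sum_ku_kp_k^\dagger$ with $\sum_k|u_k|^2=1$. We have just shown that $\langle QPQ^\dagger\rangle\le|\langle Q\rangle|^2+16$. Next, $1-P\le\sum_xn_{x\up}n_{x\dn}$. Only the terms of $Q^\dagger$ that involve the site $x$ can make it doubly occupied, and their sum has norm at most $2/\sqrt N$. So $\langle Q(1-P)Q^\dagger\rangle\le4$. Finally,
\[
[Q^\dagger,Q]=\sum_k|u_k|^2(c^\dagger_{k\up}c_{k\up}+c^\dagger_{-k\dn}c_{-k\dn}-1)\le1 .
\]
Adding the three bounds gives
\begin{equation}
\|(Q-\langle Q\rangle)\Psi\|^2\le21Z . \label{var}
\end{equation}
Since $F_k$ is even, this is the bound $R\le42$. The matrix $R$ is a covariance matrix, so $R\ge0$.

For fixed $M$, choose $z=z_M$. Then $M$ is a most probable number of pairs. By Eq.~(\ref{LY}) the variance of that number is at most $N/8$, so Chebyshev's inequality shows that $\pi_M=z^{2M}Z_M/Z$ is at least a constant times $N^{-1/2}$. Keep only the component with $M-1$ pairs in Eq.~(\ref{var}). The squared distance from $Q\psi_M/\sqrt{Z_M}$ to the line through $\psi_{M-1}$ is then at most $21/\pi_M$. This squared distance equals $\langle Q^\dagger Q\rangle-|\sum_ku_kf_k|^2$, with the average taken in $\psi_M$. This proves the second bound.

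In Theorems 1 and 3, $|F|^2=\sum_kF_k^2$ is of order $N$, and so is $\lambda_1\ge2|F|^2$. For a real unit eigenvector $\phi$,
\[
\lambda_1\phi_k=2F_k\,(F\cdot\phi)+(R\phi)_k .
\]
Here $2(F\cdot\phi)^2\ge2|F|^2-\|R\|$. Since $R\ge0$ and $R_{kk}\le A_{kk}\le2$, we also have $|(R\phi)_k|^2\le2\|R\|$. Dividing by $2F\cdot\phi$ leaves $F_k+O(\sqrt{\|R\|/N})$. The same argument applies to $f$. $\square$

At a fixed density in Theorem 1 and for all large $N$, the leading eigenvector therefore has the sign $\epsilon_k$ at every single momentum. The eigenvector of Theorem 3 does so on both sides of the patches.

We now compare these results with the physical picture of Ref.~\cite{bkab}. There the overlap was attributed to a freezing of pair fluctuations near the FS. In the states studied here, $|F_k|$ stays bounded away from zero up to the FS and changes sign by a jump, just as $\Delta_k/2E_k$ does when $\Delta_k$ passes linearly through zero. The overlap survives projection because the self-energy is continuous and the threshold $\tau_k$ is trapped between the two limiting values of $g_k$.

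The overlap is not tied to $s$ symmetry, since Theorem 1 makes no assumption on the shape of $S$. For a band with square symmetry, take $S=\{\xi_k(\cos k_x-\cos k_y)<0\}$, which fills half the zone. In the thermodynamic limit this gives a $d_{x^2-y^2}$ state, at any density $n<1$, whose GNS is the FS together with the zone diagonals.

A jump in $F_k$ rules out exponential decay of the pair amplitude in real space. By exponential clustering \cite{hk}, none of these states can be the unique gapped ground state of a short-range Hamiltonian. We have not determined an excitation spectrum, however, so the finite density of states proposed in Ref.~\cite{bkab} is not established here. Nor have we compared variational energies with the usual $d$-wave state.

In conclusion, the overlap of the gap nodal surface with the Fermi surface holds exactly in fully projected RVB superconductors at every doping. It is complete when the underlying gap is proportional to the band energy, and it persists on prescribed patches when the rest of the Fermi surface is weakly gapped.

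\end{document}
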